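\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Decay for Trilinear Oscillatory Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Christ and Oliveira e Silva on trilinear oscillatory integrals with polynomial phase on $\R^{2\kappa}$. The Cauchy--Schwarz inequality and a change of variables bound the trilinear form by a power of one scalar oscillatory integral, whose phase is constant exactly when the original phase is degenerate. For phases of degree at most $d$ this gives the decay exponent $1/(10d)$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the trilinear form
$$I(P;f_1,f_2,f_3)=\int_{\R^{2\kappa}}e^{iP(w)}\prod_{j=1}^3 f_j(\pi_j(w))\,\eta(w)\,dw.$$
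Here $P$ is a real polynomial, $\eta\in C_0^1(\R^{2\kappa})$ is a cutoff with compact support, and $\pi_1,\pi_2,\pi_3:\R^{2\kappa}\to\R^\kappa$ are linear surjections. We assume that the $\pi_j$ are in \emph{general position}: any two of their nullspaces meet only at the origin.

Christ, Li, Tao, and Thiele \cite{CLTT} asked whether multilinear forms of this kind decay like a power of the size of $P$ whenever the oscillation cannot be absorbed into the functions $f_j$. For the form above they proved this when $\kappa=1$, and Christ and Oliveira e Silva \cite{CO} proved it for all $\kappa$.\footnote{The arXiv preprint of \cite{CLTT} states a theorem for general $\kappa$ which would include this case. We follow the later accounts in \cite{C,CO}, which do not count it among the results of that paper.} Our purpose is to deduce their theorem directly from van der Corput's lemma.

\subsection{Review}
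Fix $d\ge1$, and write $\P(d)$ for the space of real polynomials on $\R^{2\kappa}$ of degree at most $d$. Its elements of the form $\sum_j p_j\circ\pi_j$, with $p_j$ polynomials, are called \emph{degenerate}. They form a subspace $\P_{degen}$. We fix a norm on $\P(d)/\P_{degen}$ and write $\|P\|_{nd}$ for the norm of the class of $P$. For a polynomial $p=\sum_\alpha c_\alpha w^\alpha$ in any number of variables, put $\|p\|_{nc}=\sum_{\alpha\ne0}|c_\alpha|$. As usual, $\langle s\rangle=(1+s^2)^{1/2}$.

The only fact about oscillatory integrals that we need is the following classical estimate; see \cite[Proposition 2.1]{SW}.

\begin{theorem}\label{vdc}
Let $a\in C_0^1(\R^N)$. There exists $C=C(N,d,a)$ such that every real polynomial $p$ on $\R^N$ of degree at most $d$ satisfies
$$\Big|\int_{\R^N}e^{ip(w)}a(w)\,dw\Big|\le C\langle\|p\|_{nc}\rangle^{-1/d}.$$
\end{theorem}

We recall the reason. It suffices to treat $p=\lambda q$, with $\lambda\geq1$ and $q$ in the compact set where $q(0)=0$ and $\|q\|_{nc}=1$. Given such a $q$ and a point $w$, some directional derivative $(e\cdot\nabla)^lq(w)$ with $1\le l\le d$ is nonzero, and it stays bounded away from zero for nearby $q$ and $w$. On lines parallel to $e$, van der Corput's lemma \cite[Chapter VIII]{S}, or integration by parts if $l=1$, gives the local bound $O(\lambda^{-1/l})$. A partition of unity and compactness finish the argument.

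The proof in \cite{CO} is an induction on $\kappa$ based on \cite[Theorem 2.1]{CLTT}. It replaces the $f_j$ by increasingly structured functions, with the help of sublevel set bounds and an analysis of approximate functional equations. Christ \cite{C} gave a second method, of wider scope, which splits the mappings $\pi_j$ into mappings of rank one and then appeals to the same theorem of \cite{CLTT}.

For $\kappa=1$ there is a more direct route, used by Li \cite{L} and refined in \cite{GX,X}; Niepla, O'Neill, and Zeng \cite{NOZ} apply it to certain phases in higher dimensions. With the $\pi_j$ normalized to be $x,y,x+y$, one removes $f_3$ by Cauchy--Schwarz and estimates, for each $h$, a bilinear form with phase $P(x+h,y-h)-P(x,y)$. When $\kappa\ge2$ this misses some nondegenerate phases. For $P=x_1y_2-x_2y_1$ all of these differences are linear in $(x,y)$, so the bilinear forms have no decay.

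\subsection{Result}
We prove the main theorem of \cite{CO}, with an explicit exponent.

\begin{theorem}\label{thm}
Let $\kappa,d\ge1$, and fix linear surjections $\pi_1,\pi_2,\pi_3:\R^{2\kappa}\to\R^\kappa$ in general position. For each $\eta\in C_0^1(\R^{2\kappa})$ there exists $C<\infty$ such that
$$|I(P;f_1,f_2,f_3)|\le C\langle\|P\|_{nd}\rangle^{-1/(10d)}\prod_{j=1}^3\|f_j\|_{2}$$
for every $P\in\P(d)$ and all $f_1,f_2,f_3\in L^2(\R^\kappa)$.
\end{theorem}

Once the $\pi_j$ and the norm $\|\cdot\|_{nd}$ are fixed, $C$ depends only on $\kappa$, $d$ and $\eta$.

We too begin by removing $f_3$, which produces pairs of points $(x,y)$, $(x',y')$ with $x+y=x'+y'$. But we then freeze $x-y'$ instead of $x-x'$, so that each copy of $f_1$ is paired with a copy of $f_2$. This substitution comes from the symmetry argument of Green and Tao \cite{GT}, where it is applied to bilinear phases on finite abelian groups; see also Samorodnitsky \cite{Sa}. The $TT^*$ bound and the interpolation which follow it are standard, and the latter is used in this setting in \cite{C,CLTT}. What we add is the observation that, for polynomials of any degree, the substitution loses only the degenerate phases (Lemma \ref{algebra}). As a result the proof needs no induction, no sublevel sets and no division into cases.

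\section{First reduction}

As in \cite{CO}, we first normalize the mappings. By general position $(\pi_1,\pi_2)$ is an isomorphism of $\R^{2\kappa}$, so $\pi_3=A_1\pi_1+A_2\pi_2$ for some $\kappa\times\kappa$ matrices $A_1,A_2$. On the $\kappa$-dimensional nullspace of $\pi_2$, the map $\pi_3=A_1\pi_1$ is injective. Hence $A_1$ is invertible, and likewise $A_2$. Take $x=A_1\pi_1(w)$ and $y=A_2\pi_2(w)$ as coordinates, and replace $f_j$ by $f_j\circ A_j^{-1}$ for $j=1,2$. This preserves degeneracy and changes integrals and norms by constant factors. So we may assume that
$$I(P;f_1,f_2,f_3)=\iint k(x,y)f_1(x)f_2(y)f_3(x+y)\,dx\,dy,\qquad k=e^{iP}\eta.$$

\section{Second reduction}

The next lemma removes all three functions. It holds for any kernel $k$. Throughout, $t,u_1,\dots,u_4$ range over $\R^\kappa$, and $u_5=u_1$.

\begin{lemma}\label{cs}
Let $k:\R^{2\kappa}\to\C$ be continuous with compact support, and set
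$$K_t(u,v)=k(t+u,v)\,\overline{k(t+v,u)},\qquad J=\int_{\R^{5\kappa}}\prod_{j=1}^4K_t(u_j,u_{j+1})\,du_1\cdots du_4\,dt.$$
Then $J\ge0$, and for all $f_j\in L^2(\R^\kappa)$,
$$\Big|\iint k(x,y)f_1(x)f_2(y)f_3(x+y)\,dx\,dy\Big|\le\|k\|_\infty^{1/5}J^{1/10}\prod_{j=1}^3\|f_j\|_2.$$
\end{lemma}

\begin{proof}
Since $K_t(v,u)=\overline{K_t(u,v)}$, the operator $T_t$ on $L^2(\R^\kappa)$ with kernel $K_t$ is self-adjoint. The operator norm is at most the Hilbert--Schmidt norm, so
\begin{equation}\label{hs}
\|T_t\|^4=\|T_t^2\|^2\le\|T_t^2\|_{HS}^2=\int\prod_{j=1}^4K_t(u_j,u_{j+1})\,du_1\cdots du_4=:M(t).
\end{equation}
In particular $J=\int M(t)\,dt\ge0$.

Normalize $\|f_2\|_2=\|f_3\|_2=1$ and put $g(x)=\int k(x,y)f_2(y)f_3(x+y)\,dy$. The form equals $\int f_1g$, so we must bound $\|g\|_2$. For $f\in L^{8/3}(\R^\kappa)$, Cauchy--Schwarz in the variable $z=x+y$ gives
\begin{align*}
\Big|\int fg\Big|^2&\le\int\Big|\int k(z-v,v)f(z-v)f_2(v)\,dv\Big|^2dz\\
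&=\iiint k(z-v,v)f(z-v)f_2(v)\,\overline{k(z-u,u)f(z-u)f_2(u)}\,du\,dv\,dz.
\end{align*}
These integrals converge absolutely, because $k$ is bounded with compact support and $f,f_2$ are locally square integrable. Now substitute $z=t+u+v$. With $F_t(u)=f(t+u)\overline{f_2(u)}$, the last integral becomes
$$\int\Big(\iint K_t(u,v)F_t(u)\overline{F_t(v)}\,du\,dv\Big)dt.$$
By \eqref{hs}, the inner integral has modulus at most $M(t)^{1/4}\|F_t\|_2^2$. H\"older's inequality in $t$ then gives
$$\Big|\int fg\Big|^2\le\int|f_2(u)|^2\Big(\int M(t)^{1/4}|f(t+u)|^2\,dt\Big)du\le J^{1/4}\|f\|_{8/3}^2.$$
By duality, $\|g\|_{8/5}\le J^{1/8}$. Also $\|g\|_\infty\le\|k\|_\infty$ by Cauchy--Schwarz. Therefore
\[
\|g\|_2^2\le\|g\|_\infty^{2/5}\int|g|^{8/5}\le\|k\|_\infty^{2/5}J^{1/5}.\qedhere
\]
\end{proof}

\section{The end of the proof}

For $k=e^{iP}\eta$ we have $J=\int_{\R^{5\kappa}}e^{i\Phi_P}a$, where
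\begin{align}
\Phi_P(t,u_1,\dots,u_4)&=\sum_{j=1}^4\big[P(t+u_j,u_{j+1})-P(t+u_{j+1},u_j)\big],\label{phase}\\
a(t,u_1,\dots,u_4)&=\prod_{j=1}^4\eta(t+u_j,u_{j+1})\,\overline{\eta(t+u_{j+1},u_j)}.\notag
\end{align}
The phase $\Phi_P$ is a real polynomial of degree at most $d$, and it depends linearly on $P$. The amplitude $a$ is $C^1$ and does not depend on $P$. It has compact support: if $|x|,|y|\le r$ on the support of $\eta$, then $|u_j|\le r$ and $|t|\le2r$ on the support of $a$.

Nondegeneracy enters through the following fact, proved in \S\ref{section:algebra}.

\begin{lemma}\label{algebra}
$\Phi_P$ is constant if and only if $P$ is degenerate.
\end{lemma}

Thus $P\mapsto\|\Phi_P\|_{nc}$ defines a norm on $\P(d)/\P_{degen}$. This space has finite dimension, so $\|\Phi_P\|_{nc}\ge c\|P\|_{nd}$ for some $c>0$ independent of $P$. Theorem \ref{vdc} now gives
$$J\le C\langle\|P\|_{nd}\rangle^{-1/d}.$$
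Since $\|k\|_\infty=\|\eta\|_\infty$, Theorem \ref{thm} follows from Lemma \ref{cs}. \qed

\section{Remarks and generalization}

Nothing in this section is needed for Theorem \ref{thm}.

An extension to smooth phases is indicated, without details, in \cite{CO}. Our argument gives the following version. \emph{Let $P$ be real and $C^\infty$, and suppose that its Taylor polynomial of degree $d$ at each point of the support of $\eta$ is nondegenerate. Then
$$|I(\lambda P;f_1,f_2,f_3)|\le C_{P,\eta}\langle\lambda\rangle^{-1/(10d)}\prod_{j=1}^3\|f_j\|_2\qquad(\lambda\in\R).$$}
Indeed, by a partition of unity and a translation we may assume that the Taylor polynomial $P_0$ at the origin is nondegenerate, and that $\eta$, hence $a$, is supported as close to the origin as we wish. By \eqref{phase}, the Taylor polynomial of $\Phi_P$ of degree $d$ at the origin is $\Phi_{P_0}$, which is nonconstant by Lemma \ref{algebra}. So some directional derivative of $\Phi_P$ of order between $1$ and $d$ is bounded away from zero on a ball containing the support of $a$. As in Theorem \ref{vdc} we get $J=O(\langle\lambda\rangle^{-1/d})$, and Lemma \ref{cs} applies.

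We do not claim that the exponent $1/(10d)$ is sharp, but for $d\ge3$ it cannot be improved by more than a factor of $5$. Take $\eta\equiv1$ near the origin and $P=\lambda x_1^{d-1}y_1$ with $\lambda$ large. This phase is nondegenerate, since $\partial_{x_1}\partial_{y_1}P$ is not a function of $x+y$. Let $B=[-\delta,\delta]\times[-c,c]^{\kappa-1}$, with $c$ small and $\delta=c\lambda^{-1/d}$, and let $f_1=f_2=\mathbf 1_B$ and $f_3=\mathbf 1_{2B}$. Then $|I|/\prod_j\|f_j\|_2$ is comparable to $\delta^{1/2}$, that is, to $\lambda^{-1/(2d)}$.

\section{Proof of Lemma \ref{algebra}}\label{section:algebra}

Suppose that $P=p_1(x)+p_2(y)+p_3(x+y)$. The $j$-th summand of \eqref{phase} is then $q_t(u_j)-q_t(u_{j+1})$, where $q_t(u)=p_1(t+u)-p_2(u)$. Hence $\Phi_P=0$.

Conversely, suppose that $\Phi_P$ is constant, and put $H_{\mu\nu}=\partial_{x_\mu}\partial_{y_\nu}P$ for $1\le\mu,\nu\le\kappa$. Differentiate \eqref{phase} in the $\mu$-th coordinate of $u_1$ and the $\nu$-th coordinate of $u_2$. Only the summand $j=1$ involves both variables, so $H_{\mu\nu}(t+u_1,u_2)=H_{\nu\mu}(t+u_2,u_1)$. At $(t,u_1,u_2)=(x,0,y)$ this reads
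\begin{equation}\label{hessian}
H_{\mu\nu}(x,y)=H_{\nu\mu}(x+y,0).
\end{equation}
The polynomial vector field $V(z)=(\nabla_yP)(z,0)$ satisfies $\partial_\mu V_\nu(z)=H_{\mu\nu}(z,0)$, which is symmetric in $\mu,\nu$ by \eqref{hessian} with $y=0$. Hence $V=\nabla p_3$ for the polynomial $p_3(z)=\int_0^1V(sz)\cdot z\,ds$. Now \eqref{hessian} says that $R(x,y)=P(x,y)-p_3(x+y)$ satisfies $\partial_{x_\mu}\partial_{y_\nu}R=0$ for all $\mu,\nu$. Therefore $R(x,y)=R(x,0)+R(0,y)-R(0,0)$, and $P$ is degenerate. \qed

\begin{thebibliography}{99}

\bibitem{C} M.~Christ, \emph{Multilinear oscillatory integrals via reduction of dimension}, preprint, arXiv:1107.2352.

\bibitem{CLTT} M.~Christ, X.~Li, T.~Tao, and C.~Thiele, \emph{On multilinear oscillatory integrals, nonsingular and singular}, Duke Math. J. \textbf{130} (2005), 321--351. Preprint version: arXiv:math/0311039.

\bibitem{CO} M.~Christ and D.~Oliveira e Silva, \emph{On trilinear oscillatory integrals}, Rev. Mat. Iberoam. \textbf{30} (2014), 667--684.

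\bibitem{GT} B.~Green and T.~Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinb. Math. Soc. (2) \textbf{51} (2008), 73--153.

\bibitem{GX} P.~T. Gressman and L.~Xiao, \emph{Maximal decay inequalities for trilinear oscillatory integrals of convolution type}, J. Funct. Anal. \textbf{271} (2016), 3695--3726.

\bibitem{L} X.~Li, \emph{Bilinear Hilbert transforms along curves, I: The monomial case}, Anal. PDE \textbf{6} (2013), 197--220.

\bibitem{NOZ} A.~Niepla, K.~O'Neill, and Z.~Zeng, \emph{Estimating oscillatory integrals of convolution type in $\R^d$}, preprint, arXiv:1811.05098.

\bibitem{Sa} A.~Samorodnitsky, \emph{Low-degree tests at large distances}, Proceedings of the 39th Annual ACM Symposium on Theory of Computing (2007), 506--515.

\bibitem{S} E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

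\bibitem{SW} E.~M. Stein and S.~Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res. Lett. \textbf{8} (2001), 789--800.

\bibitem{X} L.~Xiao, \emph{Sharp estimates for trilinear oscillatory integrals and an algorithm of two-dimensional resolution of singularities}, Rev. Mat. Iberoam. \textbf{33} (2017), 67--116.

\end{thebibliography}

\end{document}
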